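# Time correlations of the KPZ equation at all scales: exact asymptotics and the flat exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the two-time correlation of the narrow wedge KPZ equation for all times $0<s<t$. We identify its exact leading term for remote and for adjacent times, with errors that are uniform in the time scale. For flat initial data we prove matching upper and lower bounds at remote times. In the limit of the directed landscape, these results improve the known error exponents from $1-$ to $4/3-$ and remove the subpolynomial loss in the flat covariance.

## 1. Introduction

Let $Z(s,x;t,y)$ be the fundamental solution of $\partial_tZ=\frac12\partial_y^2Z+\xi Z$, where $\xi$ is space-time white noise. Let $B$ be an independent two-sided standard Brownian motion. The narrow wedge, flat and stationary solutions of the KPZ equation at the origin are
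$$H(t)=\log Z(0,0;t,0),\quad H^{\rm fl}(t)=\log\!\int\! Z(0,x;t,0)\,dx,\quad H^{\rm st}(t)=\log\!\int\! e^{B(x)}Z(0,x;t,0)\,dx .$$
Let $\mathcal L$ be the directed landscape [DOV]. Put $\mathfrak h(\tau)=\mathcal L(0,0;0,\tau)$ and $\mathfrak h^{\rm fl}(\tau)=\max_x\mathcal L(x,0;0,\tau)$. For an Airy$_2$ process $\mathcal A$ independent of $B$, put
$$\chi=\max_x\big(\mathcal A(x)-x^2+\sqrt2B(x)\big),\qquad \kappa=\operatorname{Cov}(\mathcal A(0),\chi).$$
The variable $\chi$ has the Baik–Rains law.

### Previous results

**Narrow wedge, positive temperature.** Corwin, Ghosal and Hammond [CGH] proved that $\operatorname{Corr}(H(s),H(t))$ has order $(s/t)^{1/3}$ when $t>2s$ and $s$ is large. They also proved that $1-\operatorname{Corr}$ has order $(1-s/t)^{2/3}$ when $t<3s/2$ and $t-s$ is bounded below. They asked about small $s$, small $t-s$, and the constants predicted in [dNL, LD]. They also conjectured the remote exponent $-1$ for flat data.

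The same two exponents hold for the inverse-gamma polymer [BSS]. Tails and local limits of short time increments of $H$ are studied in [DG, Da].

**Narrow wedge, zero temperature.** Ferrari and Occelli [FO] confirmed predictions of Ferrari and Spohn [FS]; see also [BaG]. They showed that, for every $\theta>0$,
$$\operatorname{Cov}(\mathfrak h(\tau),\mathfrak h(1))=\kappa\tau^{2/3}+O(\tau^{1-\theta}),$$
$$\operatorname{Var}(\mathfrak h(1)-\mathfrak h(\tau))=(1-\tau)^{2/3}\operatorname{Var}\chi+O((1-\tau)^{1-\theta}).$$
Combined with convergence to $\mathcal L$, this gives the constants for the KPZ equation in the iterated limit where time first tends to infinity with $s/t$ fixed.

**Flat data.** Basu, Ganguly and Zhang [BGZ] proved
$$c\tau^{4/3}\le\operatorname{Cov}(\mathfrak h^{\rm fl}(\tau),\mathfrak h^{\rm fl}(1))\le C\tau^{4/3}e^{C|\log\tau|^{5/6}},$$
and conjectured that the lower bound is sharp. For the inverse-gamma polymer, Shen [Sh] proved the upper bound with a logarithmic loss and left the lower bound open.

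### New results

Put
$$\ell_t=\max(t^{1/2},t^{2/3}),\qquad \sigma_t=\ell_t^{1/2},$$
$$v(t)=\operatorname{Var}H(t),\qquad K(t)=\operatorname{Cov}(H(t),H^{\rm st}(t)),\qquad V(t)=\operatorname{Var}H^{\rm st}(t).$$
The symbol $\asymp$ denotes two-sided bounds with absolute positive constants.

**Theorem 1 (narrow wedge).** Each of $v(t),K(t),V(t)$ is $\asymp\ell_t$. Fix $\theta\in(0,1)$. The constants in $O(\cdot)$ below depend only on $\theta$.

(a) For all $0<s<t$,
$$\operatorname{Corr}(H(s),H(t))\asymp(\ell_s/\ell_t)^{1/2},\qquad 1-\operatorname{Corr}(H(s),H(t))\asymp\ell_{t-s}/\ell_t .$$

(b) For all $0<2s\le t$,
$$\operatorname{Cov}(H(s),H(t))=K(s)\big[1+O((\ell_s/\ell_t)^{1-\theta})\big].$$

(c) For all $0<s<t\le2s$,
$$\operatorname{Var}(H(t)-H(s))=V(t-s)\big[1+O((\ell_{t-s}/\ell_t)^{1-\theta})\big],$$
$$1-\operatorname{Corr}(H(s),H(t))=\frac{V(t-s)}{2v(t)}\big[1+O((\ell_{t-s}/\ell_t)^{1-\theta})\big].$$

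**Theorem 2 (flat).** For all $0<2s\le t$,
$$\operatorname{Cov}(H^{\rm fl}(s),H^{\rm fl}(t))\asymp\ell_s^2/\ell_t,\qquad \operatorname{Corr}(H^{\rm fl}(s),H^{\rm fl}(t))\asymp(\ell_s/\ell_t)^{3/2}.$$
In particular, the correlation is $\asymp s/t$ when $s\ge1$.

**Corollary 3.** (a) The triple $(v(t),K(t),V(t))$ is asymptotic to
$$(t/2)^{2/3}\big(\operatorname{Var}\mathcal A(0),\ \kappa,\ \operatorname{Var}\chi\big)\ \text{ as }t\to\infty,\qquad \sqrt t\,\Big(\tfrac{\sqrt\pi}2,\ \sqrt{\tfrac\pi8},\ \sqrt{\tfrac2\pi}\Big)\ \text{ as }t\to0 .$$

(b) For $0<\tau\le1/2$ and every $\theta>0$,
$$\operatorname{Cov}(\mathfrak h(\tau),\mathfrak h(1))=\kappa\tau^{2/3}+O(\tau^{4/3-\theta}),$$
$$\operatorname{Var}(\mathfrak h(1)-\mathfrak h(1-\tau))=\tau^{2/3}\operatorname{Var}\chi+O(\tau^{4/3-\theta}),$$
$$\operatorname{Cov}(\mathfrak h^{\rm fl}(\tau),\mathfrak h^{\rm fl}(1))\asymp\tau^{4/3}.$$

Theorem 1 and Corollary 3(a) answer the three questions of [CGH], with no restriction on the order of limits. For example, the lower bound $c(s/t)^{1/3}$ holds for all $s>0$, while the matching upper bound is not uniform as $s\to0$. Theorem 2 proves the flat conjecture of [CGH]. Corollary 3(b) improves both error terms of [FO] and proves the conjecture of [BGZ] for the limiting covariance. We do not identify the constant in the flat case.

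**Method.** A convex-order inequality of Wu gives a martingale coupling of the narrow wedge profile with Brownian motion. The free energy is a convex function of the profile. Replacing the profile by Brownian motion therefore produces a conditionally centred error plus a *nonnegative* remainder. The mean of that remainder is controlled by one-point expectations, and this yields second-order accuracy.

For flat data we follow the picture of [FS, BGZ], in which the covariance comes from the event that a profile is nearly maximal near the origin. We bound the probability of this event above using the Gibbs property, and below using log-concavity.

## 2. Known inputs

Write $p_t$ for the heat kernel and $\|\cdot\|_p$ for the $L^p(\mathbb P)$ norm. Constants $c,C$ may depend on moment orders and on $\theta$, but not on times. A family of random variables has *bounded moments* if each $L^p$ norm, $p<\infty$, is bounded over the family. We often use
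$$a\le\sigma_a\ell_a,\qquad \ell_a^2/a=\max(1,\sigma_a),\qquad a/u\le\ell_a/\ell_u\le(a/u)^{1/2}\quad(a\le u).$$
Define
$$G_t(x,y)=\log\frac{Z(0,x;t,y)}{p_t(y-x)}+\frac t{24},\qquad g_t=G_t(0,\cdot),\qquad \mu(t)=\mathbb Eg_t(0).$$

**(I1) Structure** [AKQ, AJRS]. The field $Z$ is positive and continuous, and satisfies the Chapman–Kolmogorov identity. It is stationary in time and independent over disjoint time intervals. The law of $G_t$ is invariant under all translations of $\mathbb R^2$, under $(x,y)\mapsto(y,x)$, and under $(x,y)\mapsto(-x,-y)$.

The variable $Z(0,0;t,0)/p_t(0)$ has the law of $\sum_nt^{n/4}\Upsilon_n$. Here $\Upsilon_n$ lies in the $n$th Wiener chaos, $\Upsilon_0=1$, and $\sum_nR^n\|\Upsilon_n\|_2<\infty$ for all $R$.

The Malliavin derivative is $D_{r,z}Z(s,x;t,y)=Z(s,x;r,z)Z(r,z;t,y)$ for $s<r<t$; see [GP]. Two-sided Brownian motion is invariant for the KPZ equation modulo height shifts [BeG].

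**(I2) Tails** [CG1, CG2]. For each $t_0>0$ there are $c,C,x_0>0$ such that, for $t\ge t_0$ and $x\ge x_0$,
$$e^{-Cx^{3/2}}\le\mathbb P\big(H(t)+\tfrac t{24}\ge xt^{1/3}\big)\le e^{-cx^{3/2}},\qquad \mathbb P\big(H(t)+\tfrac t{24}\le-xt^{1/3}\big)\le e^{-cx^{5/2}} .$$

**(I3) One-point law** [BoG]. Let $(\mathsf a_k)$ be the Airy point process and $\gamma_t=(t/2)^{1/3}$. For $\lambda\ge0$,
$$\mathbb E\exp(-\lambda e^{H(t)+t/24})=\mathbb E\prod_k(1+\lambda e^{\gamma_t\mathsf a_k})^{-1}.$$
Equivalently, $H(t)+t/24$ has the law of $\Psi(\gamma_t)$, where $\Psi(\gamma)=\log\sum_kE_ke^{\gamma\mathsf a_k}$ and the $E_k$ are independent standard exponentials.

**(I4) Gibbs property** [CH]. The process $\log Z(0,0;u,\cdot)$ is distributed as the top curve of a line ensemble with the following property. Condition on everything except the top curve on a bounded open interval. The conditional law is absolutely continuous with respect to the Brownian bridge with the same endpoints, and stochastically dominates it.

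**(I5) Convexity** [W1]. Let $W=g_u-g_u(0)$. Its finite-dimensional laws are log-concave, and for convex Lipschitz $\Phi$,
$$\mathbb E\,\Phi(W(y_1),\dots,W(y_n))\le\mathbb E\,\Phi(B(y_1),\dots,B(y_n)).$$
Wu shows that the KPZ line ensemble is a limit of log-concave perturbations of Brownian motions or bridges. She deduces log-concavity, and proves the convex inequality for the centred approximations from Hargé's theorem [Ha]. That inequality bounds the moments of their increments, so it passes to the limit. The process $W$ is centred by (I1).

**(I6) Exponential functionals** [MY, §5]. If $b$ is a Brownian bridge from $0$ to $x$ on $[0,T]$ and $\lambda\ge0$, then
$$\mathbb E\exp\Big(-\lambda\Big/\!\int_0^Te^{2b}\Big)=\exp\Big(-\frac{\varphi^2-x^2}{2T}\Big),\qquad \varphi=\operatorname{arcosh}(\cosh x+\lambda e^{-x}).$$

## 3. Two preliminary lemmas

**Lemma 4.** (a) We have $\|g_t(0)\|_p\le C\sigma_t$ for all $t>0$. For each $T$, the variables $e^{\pm g_t(0)}$, $t\le T$, have bounded moments.

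(b) For $0<a\le u$,
$$|\mu(u+a)-\mu(u)|\le Ca/\ell_u,\qquad \big|\sqrt{v(u+a)}-\sqrt{v(u)}\big|\le C\ell_a/\sigma_u .$$

*Proof.* Let $0\le\alpha<\beta\le T^{1/4}$, and let $\xi'$ be an independent noise. Put
$$U=\sum_n\alpha^n\Upsilon_n(\xi),\qquad U'=\sum_n\beta^n\Upsilon_n\Big(\tfrac\alpha\beta\xi+\sqrt{1-\tfrac{\alpha^2}{\beta^2}}\,\xi'\Big).$$
Mehler's formula gives $\mathbb E[U'|\xi]=U$. Jensen's inequality and (I2) at time $T$ then give the second claim of (a).

The $n$th chaos component of $U'-U$ has squared norm $(\beta^{2n}-\alpha^{2n})\|\Upsilon_n\|_2^2$. By hypercontractivity, $\|U'-U\|_p\le C_T(\beta^2-\alpha^2)^{1/2}$. Since $|\log U'-\log U|\le|U'-U|/\sqrt{UU'}$, the same bound holds for $\|\log U'-\log U\|_p$. Also,
$$0\le\mathbb E\log\frac U{U'}\le\mathbb E\frac U{U'}-1=\mathbb E\frac{(U-U')^2}{UU'}\le C_T(\beta^2-\alpha^2).$$
Taking $\alpha=0$ proves the first claim of (a) for $t\le1$, and (I2) covers $t\ge1$. Taking $\alpha^4=u$ and $\beta^4=u+a$ proves (b) for $u\le1$.

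Let $u\ge1$. The function $\Psi$ in (I3) is convex, and $\|\Psi(\gamma)\|_2\le C\gamma$ for $\gamma\ge1/4$. Its derivative at $\gamma$ lies between the difference quotients over $[\gamma/2,\gamma]$ and $[\gamma,2\gamma]$. Hence $\|\Psi'(\gamma)\|_2\le C$ for $\gamma\ge1/2$, and
$$\|\Psi(\gamma_{u+a})-\Psi(\gamma_u)\|_2\le Ca/\ell_u\le C\ell_a/\sigma_u .$$
The term $\log p_t(0)$ changes by at most $a/u\le a/\ell_u$. This proves (b). ∎

For a continuous function $U$ on $\mathbb R$, define
$$[U]_a=1+\sup_y\frac{|U(y)|}{\sigma_a(1+|y|/\ell_a)},\qquad F_r(U)=\log\int p_re^U,\qquad \rho_U(dy)=p_r(y)e^{U(y)-F_r(U)}dy .$$

**Lemma 5.** Let $a/4\le r\le a$ and $k\ge1$.

(a) $\displaystyle\int(1+|y|/\ell_a)^k\,d\rho_U\le C_k[U]_a^k$.

(b) $\displaystyle|F_r(U)-F_r(U')|\le C_k([U]_a+[U']_a)^k\sup_y\frac{|U(y)-U'(y)|}{(1+|y|/\ell_a)^k}$. In particular, $|F_r(U)|\le C\sigma_a[U]_a^2$.

(c) $|F_r(U)-F_a(U)|\le C\sigma_a[U]_a^4(1-r/a)$.

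*Proof.* Put $m=[U]_a$, $w=y/\ell_a$ and $\omega=\ell_a^2/r$. Then $\max(1,\sigma_a)\le\omega\le4\max(1,\sigma_a)$.

The density of $w$ is proportional to $e^{-\omega w^2/2+U}$, and $|U|\le\omega m(1+|w|)$. Integrating over $[0,1]$ shows that the normalizing constant is at least $e^{-3\omega m}$. So for $|w|\ge8m$ the density is at most
$$e^{-\omega(w^2/2-m|w|-4m)}\le e^{-w^2/4}.$$
This proves (a). Differentiating $F_r$ along the segment from $U'$ to $U$ gives (b).

For (c), we have $r\,\partial_rF_r(U)=\frac12(\omega\int w^2d\rho_U-1)$. If $a\ge1$, this is $O(\sigma_am^2)$ by (a). If $a\le1$, note that it vanishes at $U=0$. Its derivative along $\lambda U$, $0\le\lambda\le1$, is $\frac\omega2\operatorname{Cov}_{\rho_{\lambda U}}(w^2,U)=O(\sigma_am^4)$. Now integrate in $r$. ∎

## 4. The martingale coupling

Fix $u>0$. Let $\tilde g$ be a copy of $g_u$, and put $W=\tilde g-\tilde g(0)$. We couple $W$ with a two-sided Brownian motion $B$ so that
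$$\mathbb E[B(y)\mid W]=W(y)\quad\text{for all }y.\tag{1}$$
By (I5) and Strassen's theorem [St], such a coupling exists for the restrictions to the first $n$ rationals. Extend these couplings to $C(\mathbb R)^2$. Their marginals are fixed, so they are tight and each coordinate is uniformly integrable. Any weak limit satisfies (1).

Put $N=B-W$. By (1) and Jensen's inequality, weighted suprema and oscillations of $W$ have $L^p$ norms at most those of $B$. The law of $[B]_a$ does not depend on $a$. With Lemma 4(a), it follows that
$$[B]_a,\ [W]_a,\ [g_a]_a\ \text{ have bounded moments, uniformly in }a,u>0.\tag{2}$$

Let $a>0$ and $t=a+u$. Let $g$ be a copy of $g_a$ independent of $(\tilde g,B)$, and define
$$Y=F_{au/t}(g+W),\qquad Y_1=F_a(g+W),\qquad Y_*=F_a(g+B).$$
Since $p_a(y)p_u(y)=p_t(0)p_{au/t}(y)$, the Chapman–Kolmogorov identity represents $g_t(0)$ as $\tilde g(0)+Y$. We may cut $[0,t]$ at time $a$ or at time $u$. The two choices give
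$$\mathbb EY=\mu(t)-\mu(u),\quad \operatorname{Cov}(H(a),H(t))=\operatorname{Cov}(g(0),Y),\quad \operatorname{Var}(H(t)-H(u))=\operatorname{Var}Y.\tag{3}$$

The pair $(g(0),Y_*)$ has the law of $(g_a(0),H^{\rm st}(a)+a/24)$. By invariance of Brownian motion, $\mathbb EY_*$ is additive in $a$. It is $O(a^{1/3})$ for large $a$ by (2) and Lemma 5(b), so it vanishes. Hence
$$\mathbb EY_*=0,\qquad K(a)=\operatorname{Cov}(g(0),Y_*),\qquad V(a)=\mathbb EY_*^2.\tag{4}$$

For the rest of this section let $a\le u$, and take $r=a$ in the definition of $\rho_U$. By (2) and Lemma 5,
$$\|Y\|_p+\|Y_1\|_p+\|Y_*\|_p\le C\sigma_a,\qquad \|Y-Y_1\|_p\le C\sigma_aa/u.\tag{5}$$
Taylor's formula gives
$$Y_*-Y_1=\int N\,d\rho_{g+W}+\mathcal R,\qquad \mathcal R=\int_0^1(1-\lambda)\operatorname{Var}_{\rho_{g+W+\lambda N}}(N)\,d\lambda\ge0.\tag{6}$$
Both terms are $O(\sigma_a)$ in every $L^p$. By (1), the first has conditional mean zero given $(g,W)$. Therefore (3)–(5) and Lemma 4(b) give the key bound
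$$\mathbb E\mathcal R=-\mathbb EY_1\le C\frac a{\ell_u}+C\sigma_a\frac au.\tag{7}$$

We use (7) twice. The first use is in the limit $a\to0$.

**Proposition 6.** For all $y,z$, we have $\|N(y)-N(z)\|_2\le C|y-z|/\sigma_u$.

*Proof.* By (1),
$$\mathbb E(N(y)-N(z))^2=|y-z|-\mathbb E(W(y)-W(z))^2 .$$
By stationarity this equals $d(|y-z|)^2$ for some function $d\ge0$. The function $d$ is subadditive, and $d(\eta)\le\sqrt\eta$. Thus $d(x)\le(x/\eta)d(\eta)+\sqrt\eta$, and it suffices to prove $\liminf_{\eta\to0}d(\eta)/\eta\le C/\sigma_u$.

Let $a\to0$ with $u$ fixed. By (2), the event $\{[g]_a+[W]_a+[B]_a\le1/\sigma_a\}$ has probability $1-O(a^4)$. On this event $|g+W+\lambda N|\le1+|y|/\sqrt a$ for all $\lambda\in[0,1]$. So each measure in (6) has density at least $c/\sqrt a$ on $[0,\sqrt a]$, and
$$\mathcal R\ge\frac ca\iint_{[0,\sqrt a]^2}(N(y)-N(z))^2\,dy\,dz .$$
By Cauchy–Schwarz, the complementary event contributes $O(a^2)$ to the mean of the right side. Hence
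$$ca\inf_{0<\eta\le\sqrt a}\frac{d(\eta)^2}{\eta^2}\le\mathbb E\mathcal R+O(a^2)\le\frac{Ca}{\ell_u}+o(a).$$
Divide by $a$ and let $a\to0$. ∎

**Proposition 7.** Let $0<a\le u$, $t=a+u$ and $\varepsilon=\ell_a/\ell_u$. For $\theta\in(0,1)$,
$$|\operatorname{Cov}(H(a),H(t))-K(a)|+|\operatorname{Var}(H(t)-H(u))-V(a)|\le C\ell_a\varepsilon^{1-\theta}.$$

*Proof.* Define $q>1$ by $1/q=1-\theta/2$. By (7), $\|\mathcal R\|_1\le C\sigma_a\varepsilon$. Interpolating with $\|\mathcal R\|_2\le C\sigma_a$ gives $\|\mathcal R\|_q\le C\sigma_a\varepsilon^{1-\theta}$.

Let $T$ be either $g(0)-\mu(a)$ or $Y_1$. Both are functions of $(g,W)$ and are $O(\sigma_a)$ in every $L^p$. By (6) and Hölder's inequality,
$$|\mathbb E[T(Y_*-Y_1)]|=|\mathbb E[T\mathcal R]|\le C\ell_a\varepsilon^{1-\theta}.\tag{8}$$

Dyadic chaining and Proposition 6 give
$$\Big\|\sup_{|y|\le x}|N(y)|\Big\|_2\le C\sum_{n\ge0}2^{n/2}\,\frac{2^{-n}x}{\sigma_u}\le\frac{Cx}{\sigma_u}.$$
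Put $N^*=\sup_y|N(y)|(1+|y|/\ell_a)^{-2}$. Summing over the scales $x=2^k\ell_a$ yields $\|N^*\|_2\le C\ell_a/\sigma_u=C\sigma_a\varepsilon^{1/2}$. By (2), $\|N^*\|_4\le C\sigma_a$. Interpolation gives $\|N^*\|_{2q}\le C\sigma_a\varepsilon^{(1-\theta)/2}$. Lemma 5(b) with $k=2$ and Hölder's inequality now give
$$\mathbb E(Y_*-Y_1)^2\le C\ell_a\varepsilon^{1-\theta}.\tag{9}$$

By (5), replacing $Y$ with $Y_1$ changes the covariance and variance in (3) by $O(\ell_a\varepsilon)$. By (7), $(\mathbb EY_1)^2=O(\ell_a\varepsilon^2)$. The covariance estimate now follows from (4) and (8). The variance estimate follows from (4), (8), (9) and
$$Y_*^2-Y_1^2=2Y_1(Y_*-Y_1)+(Y_*-Y_1)^2 .\qquad∎$$

## 5. Proof of Theorem 1

We use the Clark–Ocone formula for covariances, as in [GP]. The idea of combining positive association with an upper-tail lower bound comes from [CGH].

Below, Lemma 8 is applied to logarithms of partition functions and to their conditional expectations. They lie in the Malliavin space $\mathbb D^{1,2}$ by the chain rule, because the partition functions have all positive and negative moments.

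**Lemma 8.** Let $X,X'\in\mathbb D^{1,2}$ have nonnegative derivatives. Then
$$\iint e^{\mathbb E\log D_{r,y}X+\mathbb E\log D_{r,y}X'}\,dr\,dy\le\operatorname{Cov}(X,X')\le\iint\|D_{r,y}X\|_2\|D_{r,y}X'\|_2\,dr\,dy.\tag{10}$$
If $b\ge\mathbb EX'$ and $m=\|(X-b)_+\|_2$, then also
$$\operatorname{Cov}(X,X')\ge m\big(m-\|(X-X')_+\|_2\big).\tag{11}$$

*Proof.* Let $\mathcal F_r$ be generated by the noise up to time $r$. The Clark–Ocone formula gives
$$\operatorname{Cov}(X,X')=\iint\mathbb E\big[\mathbb E[D_{r,y}X|\mathcal F_r]\,\mathbb E[D_{r,y}X'|\mathcal F_r]\big]\,dr\,dy .$$
Jensen's inequality for the exponential gives the lower bound in (10), and Cauchy–Schwarz gives the upper bound.

The variable $\min(X,b)$ has nonnegative derivative, so its covariance with $X'$ is nonnegative. Therefore
$$\operatorname{Cov}(X,X')\ge\operatorname{Cov}((X-b)_+,X')\ge\mathbb E[(X-b)_+(X'-b)]=m^2-\mathbb E[(X-b)_+(X-X')].$$
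Cauchy–Schwarz gives (11). ∎

We claim that
$$\operatorname{Cov}(H(s),H(t))\asymp\ell_s\qquad(0<s<t).\tag{12}$$
The upper bound follows from (3) and (5) if $t\ge2s$, and from Lemma 4(a) otherwise.

*Lower bound for large $s$.* Use the representation in Section 4 with $a=s$ and $u=t-s$. Take $X=g(0)$ and
$$X'=\mathbb E[g_t(0)|\mathcal F_s]-\mu(u)=\mathbb E[Y|g].$$
Both have nonnegative derivatives. We have $\mathbb EX'=\mu(t)-\mu(u)\le C\sigma_s$, by Lemma 4(a) if $u\le s$ and by Lemma 4(b) if $u\ge s$.

The measure $p_{su/t}(y)dy$ gives mass at least $cs^{-1/2}$ to $[-1,1]$. Let $\pi$ be its normalized restriction to this interval. Jensen's inequality gives $X'\ge\int g\,d\pi-C\log s$, so $\|(X-X')_+\|_2\le C\log s$. With $b=C\sigma_s$, (I2) gives $m\ge c\sigma_s$. Thus (11) proves (12) for $s\ge s_0$, where $s_0$ is an absolute constant.

*Lower bound for $s\le s_0$.* By (I1),
$$\mathbb E\log D_{r,y}H(t)=\log p_{r(t-r)/t}(y)+\mu(r)+\mu(t-r)-\mu(t).$$
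By Lemma 4, the sum of the last three terms is bounded uniformly over $r\le s_0$ and $t>r$. So (10) gives
$$\operatorname{Cov}(H(s),H(t))\ge c\int_0^s\!\!\int p_{r(s-r)/s}(y)\,p_{r(t-r)/t}(y)\,dy\,dr\ge c\int_0^sp_{2r}(0)\,dr\ge c\sqrt s .$$
This proves (12).

Lemma 4(a) and (5) bound $v(s),K(s),V(s)$ above by $C\ell_s$. Taking $t=2s$ in (12) and using Cauchy–Schwarz gives $v(s)\ge c\ell_s$. Letting $t\to\infty$ in (12) and Proposition 7 gives $K(s)\ge c\ell_s$. Then $V(s)\ge K(s)^2/v(s)\ge c\ell_s$.

The first claim of (a) now follows from (12). Part (b) and the first claim of (c) follow from Proposition 7.

Write $\mathsf c(s,t)=\operatorname{Corr}(H(s),H(t))$. Then
$$1-\mathsf c(s,t)=\frac{\operatorname{Var}(H(t)-H(s))-(\sqrt{v(t)}-\sqrt{v(s)})^2}{2\sqrt{v(s)v(t)}}.$$
Let $t\le2s$ and $\varepsilon=\ell_{t-s}/\ell_s$. By Lemma 4(b), the subtracted square is $O(\ell_{t-s}\varepsilon)$, and $\sqrt{v(t)/v(s)}=1+O(\varepsilon)$. This proves the second claim of (c). It also gives the upper bound on $1-\mathsf c$ in (a), which is trivial when $t\ge2s$.

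Finally, $H(s)$ and $\log Z(s,0;t,0)$ are independent. By the representation in Section 4, the latter has correlation $\mathsf c(t-s,t)$ with $H(t)$. Bessel's inequality gives $\mathsf c(s,t)^2+\mathsf c(t-s,t)^2\le1$. Hence
$$1-\mathsf c(s,t)\ge\tfrac12\mathsf c(t-s,t)^2\ge c\,\ell_{t-s}/\ell_t .\qquad∎$$

## 6. Proof of Theorem 2

Let $u=t-s\ge s$. Write $\ell=\ell_s$, $\sigma=\sigma_s$, $L=\ell_u$ and $I_j=[(j-\frac12)\ell,(j+\frac12)\ell]$. Define the independent processes
$$f(x)=\log\int Z(0,z;s,x)\,dz+\frac s{24}=F_s\big(G_s(x+\cdot,x)\big),\qquad A(y)=\log Z(s,y;t,0).$$
The process $f$ is stationary, and $A(y)-A(0)=W(y)-y^2/(2u)$ with $W$ as in Section 4. Put
$$\Lambda=\log\int e^A,\qquad \nu(dy)=e^{A(y)-\Lambda}dy,\qquad \mathsf q(y)=\mathbb Ee^{A(y)-\Lambda}.$$
By independence and Lemma 8,
$$\operatorname{Cov}(H^{\rm fl}(s),H^{\rm fl}(t))=\mathbb E\,\Gamma(A),\qquad \Gamma(A)=\operatorname{Cov}\Big(f(0),\log\!\int\! e^{A+f}\,\Big|\,A\Big)\ge0.\tag{13}$$

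### 6.1 The process $f$

**Lemma 9.** (a) We have $\|f(0)\|_p\le C\sigma$. For intervals $I$ with $|I|\le\ell$, we have $\|\operatorname{osc}_If\|_p\le C\sigma(|I|/\ell)^{1/3}$.

(b) For every $b$, $\liminf_{s\to\infty}\|(f(0)/\sigma-b)_+\|_2>0$.

(c) Let $s,R\ge1$ and $|I|=\ell$. Let $f'$ be built from a white noise that agrees with $\xi$ within spatial distance $R\ell$ of $I$. Then $\|\sup_I|f-f'|\|_4\le C_k\sigma R^{-k}$ for every $k$.

*Proof.* By (I1), (1) and Lemma 4, we have $\|G_r(z)\|_p\le C\sigma_r$ and $\|G_r(z)-G_r(z')\|_p\le C|z-z'|^{1/2}$ for $z,z'\in\mathbb R^2$. Apply Kolmogorov's continuity theorem on squares of side comparable to $\ell_r$, and sum high moments over the squares. This gives variables $\Xi_r\ge1$ with bounded moments such that, whenever $0<|z-z'|\le2\ell_r$,
$$|G_r(z)|+\frac{|G_r(z)-G_r(z')|}{(|z-z'|/\ell_r)^{1/3}}\le\Xi_r\,\sigma_r(1+|z|/\ell_r)^{1/2}.\tag{14}$$
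Lemma 5(b) with $k=1$ and stationarity give (a).

By Jensen's inequality, $f(0)\ge\log p_s(1)+\int_0^1G_s(y,0)\,dy$. Hence $\|(G_s(0,0)-f(0))_+\|_2=O(\log s)$, and (b) follows from (I2).

For (c), let $Q$ be the polymer measure on paths $X$, indexed by the dyadic multiples of $s$ in $[0,s]$, with $X_s=0$ and $X_0$ free. Its finite-dimensional densities are proportional to products of $Z$. Put
$$M_n=1+\max_i|X_{i2^{-n}s}|/\ell .$$
We bound $M_n$ under the annealed law. Lemma 5(a) gives $\|M_0\|_p\le C$.

Let $h=2^{-n}s$. Condition on the noise and on two consecutive values $x,y$ at level $n$. The displacement of the intermediate value from $(x+y)/2$ has density proportional to $p_{h/4}e^U$. Here $U$ is a sum of sections of two copies of $G_{h/2}$. By (14),
$$[U]_h\le\Xi\,\big(1+(|x|+|y|)/\ell_h\big)^{1/2},$$
where $\Xi$ has bounded moments. By Lemma 5(a) and Cauchy–Schwarz, the displacement has annealed $L^p$ norm at most
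$$C(\ell_h\ell)^{1/2}\|M_n\|_p^{1/2}\le C2^{-n/4}\ell\,\|M_n\|_p .$$
There are $2^n$ displacements, so $\|M_{n+1}\|_p\le(1+C2^{n/p-n/4})\|M_n\|_p$. For $p>4$ the product of these factors converges. Therefore the event $\mathcal O=\{\sup|X|\le R\ell\}$ satisfies $\mathbb EQ(\mathcal O^c)\le C_kR^{-k}$.

The variable $e^{f(0)}Q(\mathcal O)$ depends only on the noise in $[0,s]\times[-R\ell,R\ell]$. To see this, first impose the constraint at level $n$ only. Up to a constant factor, the chaos kernels are then Brownian multi-time densities restricted to that constraint. As $n\to\infty$, they converge by dominated convergence to kernels supported in the strip.

It follows that $f(0)-f'(0)=\log Q'(\mathcal O)-\log Q(\mathcal O)$. With $\zeta=Q(\mathcal O^c)+Q'(\mathcal O^c)$, we get
$$|f(0)-f'(0)|\le2\zeta+(|f(0)|+|f'(0)|)\mathbf 1_{\zeta>1/2}.$$
By translation, $\|f(x)-f'(x)\|_4\le C_k\sigma R^{-k}$ for every $x\in I$ and every $k$. Divide $I$ into $n$ equal pieces and use (a):
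$$\Big\|\sup_I|f-f'|\Big\|_4\le C_k\sigma\big(nR^{-k}+n^{1/4-1/3}\big).$$
Take $n=\lceil R^{k/2}\rceil$. Since $k$ is arbitrary, (c) follows. ∎

### 6.2 The process $A$

**Lemma 10.** Let $\mathcal C\subset C(\mathbb R)$ be a convex Borel set invariant under $w\mapsto w(-\,\cdot)$. Then $\mathbb P(A(x+\cdot)-A(x)\in\mathcal C)$ is even in $x$ and nonincreasing in $|x|$. The same holds for $\mathsf q(x)$.

*Proof.* By stationarity, $A(x+y)-A(x)$ has the law of $W(y)-y^2/(2u)-xy/u$ as a process in $y$. So the probability is the $W$-measure of a translate of $\mathcal C$, and the translation is affine in $x$.

By (I5) and Borell's theorem [Bo], the law of $W$ on $C(\mathbb R)$ is log-concave. The probability is therefore log-concave in $x$. It is even by reflection symmetry, and hence nonincreasing in $|x|$. Finally,
$$\mathsf q(x)=\int_0^\infty\mathbb P\Big(\int e^{A(x+y)-A(x)}dy\le\lambda\Big)\frac{d\lambda}{\lambda^2},\tag{15}$$
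and each event in (15) is of the type just considered. ∎

**Lemma 11.** (a) $\mathsf q(0)\le C/L$.

(b) Let $s\ge1$ and $r\ge0$. Let $I\subset[x-\ell,x+\ell]$ be a closed interval, and let $\mathcal B$ be an event determined by $A|_I$. Put $\Lambda'=\min(\Lambda,\sup A)$. Then
$$\mathbb P\Big(\mathcal B,\ \Lambda'\le\sup_IA+r\sigma\Big)\le C(1+r)^4\Big(1+\frac{|x|}L\Big)^4\,\frac\ell L\ \mathbb P(\mathcal B)^{1/2}.$$

*Proof.* Let $\beta$ be a Brownian bridge from $0$ to $z$ on $[0,L]$. For $m\in\mathbb R$ put $k=\log(1+e^m)$. We first show
$$\mathbb P\Big(\int_0^Le^\beta\le e^m\Big)+\mathbb P(\max\beta\le m)\le\frac{Ck(1+k+|z|)}L.\tag{16}$$
The second probability is at most $2k(k+|z|)/L$ by the reflection principle.

For the first, use the notation of (I6). We have
$$\varphi\coth\varphi\le1+\varphi,\qquad \cosh\varphi\ge(\lambda+\tfrac12)e^{-x},\qquad \varphi\le|x|+\log(2+2\lambda).$$
Hence $\partial_\lambda\varphi^2=2\varphi e^{-x}/\sinh\varphi\le2(1+\varphi)/(\lambda+\frac12)$, and so
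$$\varphi^2-x^2\le2\big(2+|x|+\log(1+\lambda)\big)\log(1+2\lambda).$$
Every positive variable $S$ satisfies $\mathbb P(S\le\lambda)\le2\mathbb E(1-e^{-\lambda/S})$. Applying (I6) to $b=\beta(4\,\cdot)/2$ with $\lambda=e^m/4$ proves (16).

Now let $u\ge1$ and $I=[y_1,y_2]$. Let $T$ be a level determined by $A|_I$, and put
$$k=\log(1+e^{T-\inf_IA}),\qquad \Delta=|A(y_1-L)-A(y_1)|+|A(y_2+L)-A(y_2)|.$$
If $\Lambda'\le T$, then on each of $(y_1-L,y_1)$ and $(y_2,y_2+L)$ either $\int e^A\le e^T$ or $\sup A\le T$. These events are decreasing. Apply (I4) and (16) on the two intervals:
$$\mathbb P(\mathcal B,\ \Lambda'\le T)\le CL^{-2}\,\mathbb E\big[\mathbf 1_{\mathcal B}\,k^2(1+k+\Delta)^2\big].\tag{17}$$

For (b), take $T=\sup_IA+r\sigma$, so that $k\le1+r\sigma+\operatorname{osc}_IA$. Using (1) and $u=L^{3/2}$,
$$\|k\|_p\le C\sigma(1+r)(1+|x|/L),\qquad \|\Delta\|_p\le C\sqrt L\,(1+|x|/L).$$
Hölder's inequality in (17) gives (b).

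For (a) with $u\ge1$, take $I=\{0\}$ and $T=A(0)+\log\lambda$. Then $k=\log(1+\lambda)$, and (17) is at most $Ck^2(1+k)^2/L$. Insert this in (15). For $u\le1$, Lemma 4(a) and Jensen's inequality give
$$\mathsf q(0)=p_u(0)\,\mathbb E\Big[e^{g_u(0)}\Big/\!\int p_ue^{g_u}\Big]\le Cu^{-1/2}.\qquad∎$$

For $s\ge1$, put $d_j=(\Lambda'-\sup_{I_j}A)_+/\sigma$. Integrating Lemma 11(b) over $r$ gives
$$\mathbb E(1+d_j)^{-5}\le C(1+|j|\ell/L)^4\,\ell/L.\tag{18}$$

### 6.3 Both bounds for bounded $s$

Let $s\le s_0$, for any fixed $s_0$, and condition on $A$. By (I1),
$$D_{r,y}\log\int e^f\,d\nu=(p_{s-r}*\nu)(y)\,\frac{\Theta_1\Theta_2}{\Theta_3}.$$
Each $\Theta_i$ is an average of ratios $Z/p$ over a time span of at most $s_0$. By Lemma 4(a) and Jensen's inequality, the $\Theta_i^{\pm1}$ have bounded moments. The same formula with $\nu=\delta_0$ applies to $f(0)$. So (10) and (13) give, with constants depending on $s_0$,
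$$\mathbb E\,\Gamma(A)\asymp\int_0^s\!\!\int p_{2r}(y)\,\mathsf q(y)\,dy\,dr .$$
By Lemmas 10 and 11(a), this is at most $Cs/L$.

By Lemma 5(a), $\int|y|\,\mathsf q(y)\,dy\le CL$. Since $\mathsf q$ is a probability density that is nonincreasing in $|y|$, and $\sqrt s\le L$, we get $\int_{|y|\le\sqrt s}\mathsf q\ge c\sqrt s/L$. Also $\int_0^sp_{2r}(y)\,dr\ge c\sqrt s$ for $|y|\le\sqrt s$. Thus $\mathbb E\,\Gamma(A)\asymp s/L\asymp\ell^2/L$.

### 6.4 The upper bound for $s\ge1$

Condition on $A$, and put $S=\log\int e^{A+f}$. Let $\mathcal G_k$ be generated by the noise in $[0,s]\times[-k\ell,k\ell]$, and put
$$\Delta_k=\mathbb E[f(0)|\mathcal G_k]-\mathbb E[f(0)|\mathcal G_{k-1}],\qquad k\ge1 .$$
Lemma 9, with the noise outside the strip resampled, gives $\|\Delta_k\|_2\le C\sigma k^{-8}$.

Define $f^k$ and $S^k$ by resampling the noise inside the $k$th strip. Then $S^k$ is independent of $\Delta_k$, so
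$$\Gamma(A)=\sum_k\mathbb E[\Delta_k(S-S^k)].$$
Let $\rho$ and $\rho^k$ be the probability measures proportional to $e^{A+f}$ and $e^{A+f^k}$. By convexity, $\int(f-f^k)\,d\rho^k\le S-S^k\le\int(f-f^k)\,d\rho$. Hence
$$|S-S^k|\le\sum_j\big(\rho(I_j)+\rho^k(I_j)\big)\sup_{I_j}|f-f^k|.$$
Use Lemma 9(c) for $|j|\ge4k$, and Lemma 9(a) otherwise. This gives
$$\Big\|\sup_{I_j}|f-f^k|\Big\|_4\le C\sigma k^6(1+|j|)^{-6}.$$

By Jensen's inequality, $S\ge\Lambda+\int f\,d\nu$. Therefore
$$\rho(I_j)\le e^{-(\sigma d_j-\zeta_j)_+},\qquad \zeta_j=\Big|\log\ell+\sup_{I_j}f-\int f\,d\nu\Big|.$$
The variables $\zeta_j/\sigma$ have bounded moments, uniformly in $A$ and $j$. Since $\sigma\ge1$, it follows that $\|\rho(I_j)\|_4\le C(1+d_j)^{-5}$. The same holds for $\rho^k$. Summing over $k$,
$$\Gamma(A)\le C\ell\sum_j(1+|j|)^{-6}(1+d_j)^{-5}.$$
By (18), $\mathbb E\,\Gamma(A)\le C\ell^2/L$.

### 6.5 The lower bound for large $s$

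Let $\psi(z)=(2-z)^{-5}$ for $z<2$, and $\psi(z)=\infty$ otherwise. This function is convex and nondecreasing. For $M,\eta>0$, the set
$$\mathcal C=\Big\{w:\ w\le0\text{ on }\eta\mathbb Z,\ \ \sum_j\psi\big(\sigma^{-1}\sup_{I_j}w\big)\le M\Big\}$$
is convex and reflection invariant. For $x\in\eta\mathbb Z$, put $\mathcal E_x=\{A(x+\cdot)-A(x)\in\mathcal C\}$. These events are almost surely disjoint, because ties $A(x)=A(x')$ have probability zero by (I4).

**Step 1: some $\mathcal E_x$ is likely to occur.** We show that there are absolute constants $R,M$ such that, for $\eta$ small enough depending on $s$ and $u$,
$$\sum_{x\in\eta\mathbb Z,\ |x|\le RL}\mathbb P(\mathcal E_x)\ge\tfrac12.\tag{19}$$

Put $d_j'=(\sup A-\sup_{I_j}A)/\sigma\ge d_j$. By (2), for large $R$, with probability at least $0.9$,
$$A(y)\le A(0)-|y|/\sqrt L\qquad\text{for all }|y|\ge RL/2 .$$
On this event $d_j'\ge\frac12|j|\sqrt{\ell/L}$ whenever $|j|\ell>RL$. These indices contribute at most $C$ to $\sum_j(1+d_j')^{-5}$. By (18), the remaining indices contribute at most $C_R$ in expectation. So, for large $M$, with probability at least $0.8$ this event holds and $\sum_j(1+d_j')^{-5}\le M/2$.

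Let $x$ maximize $A$ on $\eta\mathbb Z$. For small $\eta$, continuity gives $A(x)\ge\sup A-\sigma$ with probability at least $0.9$. On the intersection of these events, $|x|\le RL$.

Each interval $x+I_j$ is covered by two consecutive intervals $I_i,I_{i+1}$, with $i-j$ independent of $j$. Its term in the definition of $\mathcal C$ is at most
$$\psi(1-d_i')+\psi(1-d_{i+1}')=(1+d_i')^{-5}+(1+d_{i+1}')^{-5}.$$
Thus $\mathcal E_x$ occurs, which proves (19).

**Step 2: moving the event to the origin.** Let $0<\delta\le1/2$ and $J=[-\delta\ell,\delta\ell]$. Take $\eta\le\delta\ell$, and put $\mathcal E=\bigcup_{x\in\eta\mathbb Z\cap J}\mathcal E_x$. By (19) and Lemma 10, $\mathbb P(\mathcal E)\ge c\delta\ell/L$.

On $\mathcal E$ we have $\sup A\le\sup_JA+2\sigma$. Also $\|\operatorname{osc}_JA\|_8\le C\sqrt\delta\,\sigma$ by (1). Lemma 11(b) therefore gives
$$\mathbb P(\mathcal E,\ \operatorname{osc}_JA>\sigma)\le C\delta^2\ell/L .$$
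For small $\delta$, the event $\mathcal E'=\mathcal E\cap\{\operatorname{osc}_JA\le\sigma\}$ thus has probability at least $c\delta\ell/L$.

**Step 3: the conditional covariance on $\mathcal E'$.** Fix $A$ in $\mathcal E'$, with the corresponding point $x\in J$. Put
$$X=f(0),\qquad X'=\sigma+\log\int e^{A-A(x)+f}.$$
If $2\delta\ell\ge1$, restricting the integral to $J$ gives $X'\ge X-\operatorname{osc}_Jf$. By Lemma 9(a), $\|(X-X')_+\|_2\le C\delta^{1/3}\sigma$.

Put $e_j=2-\sigma^{-1}(\sup_{x+I_j}A-A(x))$ and $m_j=\sup_{x+I_j}f$. Then $e_j>0$ and $\sum_je_j^{-5}\le M$. Moreover,
$$X'\le3\sigma+\log\ell+\log\sum_je^{-\sigma e_j/2}+\sum_j(m_j-\sigma e_j/2)_+ .$$
The first sum is at most $CM$. For the second, Lemma 9(a) gives
$$\mathbb E(m_j-\sigma e_j/2)_+\le\frac{\mathbb E|m_j|^6}{(\sigma e_j/2)^5}\le C\sigma e_j^{-5}.$$
Hence $\mathbb EX'\le C_1\sigma$, with $C_1$ independent of $\delta$.

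By Lemma 9(b), $\|(X-C_1\sigma)_+\|_2\ge c_1\sigma$ for large $s$. Fix $\delta$ small, and then take $s_0$ large. For $s\ge s_0$, (11) gives $\Gamma(A)\ge c\ell$ on $\mathcal E'$. Since $\Gamma\ge0$ everywhere, $\mathbb E\,\Gamma(A)\ge c\ell^2/L$.

Sections 6.3–6.5 prove the covariance estimate, since $L\asymp\ell_t$. Lemma 9(a) gives $\operatorname{Var}H^{\rm fl}(s)\le C\ell_s$. The reverse bound follows from the covariance estimate at $t=2s$ and Cauchy–Schwarz. This gives the correlation estimate. ∎

## 7. Proof of Corollary 3

**Long times.** Put $\lambda_T=2^{1/3}T^{2/3}$. Wu [W2] proved that, as $T\to\infty$,
$$(T/2)^{-1/3}\Big(\log Z(Ts,\lambda_Tx;Tt,\lambda_Ty)+\frac{T(t-s)}{24}\Big)\Longrightarrow\mathcal L(x,s;y,t),$$
locally uniformly. Under this scaling $B$ becomes $\sqrt2B$.

By Lemma 5(a), restricting the integrals defining $H^{\rm fl}$ and $H^{\rm st}$ to $|x|\le R\lambda_T$ changes their logarithms by at most $\log2$. This holds with probability tending to one as $R\to\infty$, uniformly in large $T$. On compact sets, Laplace's method turns the scaled logarithms of the integrals into maxima.

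The scaled variables have bounded moments by Lemma 4, (5) and Lemma 9. So their variances and covariances converge, which proves the first half of (a).

For (b), apply Theorems 1 and 2 with $t=T$ and with $s=\tau T$ or $s=(1-\tau)T$. Let $T\to\infty$, and note that $\ell_{\tau T}/\ell_T=\tau^{2/3}$ for large $T$.

**Short times.** By the chaos expansion and Lemma 4(a),
$$g_t(y)=\int_0^t\!\!\int p_{r(t-r)/t}(z-ry/t)\,\xi(dr,dz)+O_{L^2}(\sqrt t),$$
uniformly in $y$. By Taylor's formula and Lemma 5(a), $F_t(U)=\int p_tU+O(\sqrt t\,[U]_t^4)$. Averaging the kernel above against $p_t(y)$ gives $p_r(z)$. With (4), this yields, as $t\to0$,
$$v(t)\sim\int_0^tp_{2r(t-r)/t}(0)\,dr=\frac{\sqrt{\pi t}}2,\qquad K(t)\sim\int_0^tp_{r(2-r/t)}(0)\,dr=\sqrt{\frac{\pi t}8},$$
$$V(t)\sim\int_0^tp_{2r}(0)\,dr+\operatorname{Var}\!\int p_tB=\sqrt{\frac t\pi}+(\sqrt2-1)\sqrt{\frac t\pi}=\sqrt{\frac{2t}\pi}.\qquad∎$$
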